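\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\unc}{\boldsymbol{k}}

\begin{document}

\title{Quasi-greedy bases of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Translates of a single function never form an unconditional basis of $L_p(\RR)$, whereas Schauder bases of translates have recently been shown to exist. We prove that $L_p(\RR)$ has a quasi-greedy basis of translates if and only if $2\le p<\infty$. For these exponents we construct Schauder bases of translates that are bidemocratic and almost greedy, and whose unconditionality parameters grow as slowly as we please. In the critical case $p=2$ the basis constant, the quasi-greedy constant and the bidemocracy constant can all be arbitrarily close to one, and a typical function, in the sense of Baire, serves as the generator.
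\end{abstract}

\maketitle

\section{Introduction and background}\noindent
Let $\XX$ be a separable real Banach space of infinite dimension. We use the word \emph{basis} for a bounded sequence $(x_n)_{n=1}^\infty$ with dense linear span that has a bounded sequence $(x_n^*)_{n=1}^\infty$ of biorthogonal functionals. Semi-normalized Schauder bases are the main example. For a finite set $A\subseteq\NN$ and signs $\varepsilon=(\varepsilon_n)_{n\in A}$, write
\[
S_Ag=\sum_{n\in A}x_n^*(g)\,x_n,\qquad
\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_nx_n,\qquad
\Ind^*_{\varepsilon,A}=\sum_{n\in A}\varepsilon_nx_n^* .
\]
The set $A$ is a \emph{greedy set} of $g$ if $|x_n^*(g)|\ge|x_k^*(g)|$ for all $n\in A$ and $k\notin A$. The basis is \emph{$C$-quasi-greedy} \cite{KT} if $\|S_Ag\|\le C\|g\|$ for all such $g$ and $A$. Quasi-greediness amounts to the convergence of every expansion once it is arranged by decreasing size of the coefficients \cite{Woj}. Let $\varphi(m)$ and $\varphi^*(m)$ be the suprema of $\|\Ind_{\varepsilon,A}\|$ and $\|\Ind^*_{\varepsilon,A}\|$ over all signs and all $|A|\le m$. The basis is \emph{$C$-bidemocratic} if
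\[
\varphi(m)\,\varphi^*(m)\le Cm,\quad m\in\NN.
\]
A bidemocratic quasi-greedy Schauder basis is almost greedy, and so is its dual basis \cite[Theorems 3.3 and 5.4]{DKKT}. Finally, a basis is unconditional exactly when its \emph{unconditionality parameters} $\unc_m=\sup_{|A|\le m}\|S_A\|$ are bounded.

This paper is about \emph{bases of translates}, that is, bases of $L_p=L_p(\RR)$ of the form $(\tau_{\lambda_n}f)_{n=1}^\infty$, where $\tau_\lambda f=f(\cdot-\lambda)$. Olson and Zalik \cite{OZ} proved that $L_2$ has no Riesz basis of this form, and conjectured that it has no such Schauder basis either. Unconditional bases of translates were later excluded for every $1\le p<\infty$ \cite{OSSZ,FOSZ}. On the positive side, uniformly discrete translates can be complete in $L_2$ \cite{Ol97}, and they can form a Schauder frame of $L_p$ for $p>2$ \cite{FOSZ}, and even for $p>(1+\sqrt5)/2$ \cite{LT}. Very recently Freeman, Liehr and Taylor \cite[Theorems 1.3 and 1.4]{FLT} disproved the Olson--Zalik conjecture. In $L_2$ they obtain Schauder bases of translates with basis constant arbitrarily close to one.

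These results leave open how much unconditionality a basis of translates can have and, first of all, whether it can be quasi-greedy. The available evidence pointed to a negative answer. Nielsen and \v{S}iki\'c \cite{NS} showed that a quasi-greedy system formed by the integer translates of a function in $L_2$ is always a Riesz sequence. Moreover, a basis of translates of $L_2$ cannot have all its coefficient sequences in $\ell_2$ \cite[Section 2]{OSSZ}, while the coefficients of a quasi-greedy basis of $L_2$ lie in weak $\ell_2$. Thus there is only logarithmic room for an example.

We settle the question for all exponents: \emph{$L_p$ has a quasi-greedy basis of translates if and only if $p\ge2$} (Corollary~\ref{cor:main}). Our bases are also bidemocratic Schauder bases, and their unconditionality parameters can be dominated by any prescribed sequence that increases to infinity. Hence the nonexistence theorems for unconditional bases admit no quantitative improvement in terms of $\unc_m$ when $p\ge2$. We know of no earlier quasi-greedy basis of translates of any $L_p$. We claim no novelty for the bare existence of Schauder bases of translates, although our proofs do not rely on \cite{FLT}.

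The starting point is an idea of Albiac, Ansorena, Berasategui, Bern\'a and Lassalle \cite[Theorem 3.6]{AABBL}. They replace basis vectors $x_n$ with $x_n+w_nh$, where $h$ lies outside their closed span. The weights $w_n$ are too small to disturb sums with constant coefficients, yet a combination whose coefficients are spread over many scales recovers $h$. In \cite{AABBL} this destroys totality, because the functional given by $(w_n)$ is unbounded. We use such a perturbation once for each of infinitely many targets $h$, and calibrate it so that these functionals remain uniformly bounded. The smallness of the weights is what allows all the perturbations to be stored in one function $f$.

In Section~\ref{sect:model} we describe the sequence spaces on which our bases are modelled. Section~\ref{sect:p} deals with $p\ne2$. Section~\ref{sect:two} contains the main construction, for $p=2$, where we also obtain constants close to one and a comeager set of generators. The other borrowed ideas are credited where they are used.

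For standard facts on cotype and on the Haar system we refer to \cite{AK}. The exponent conjugate to $p$ is $p'$, the unit vectors of a sequence space are denoted by $e_n$, and $\lesssim$ means inequality up to a multiplicative constant. From now on, $(\omega_m)_{m=1}^\infty$ is an arbitrary fixed non-decreasing unbounded sequence in $[1,\infty)$.

\section{From lacunary blocks to bidemocratic quasi-greedy bases}\label{sect:model}\noindent
We need a version of the method of Dilworth, Kalton and Kutzarova \cite{DKK} (see also \cite{AADK}) that allows blocks with non-constant coefficients and keeps track of the constants.

Fix $2\le p<\infty$. A \emph{block system} consists of integer intervals $B_k=(s_{k-1},s_k]$, where $0=s_0<s_1<\cdots$, and of unit vectors $v_k\in\ell_p$ supported in $B_k$. Given $\psi\colon\NN\cup\{0\}\to(0,1)$, we call the system \emph{$\psi$-lacunary} if $\|v_k\|_\infty\le\psi(s_{k-1})$ for all $k$. We use the same words for finite systems. Let $v_k^*=\operatorname{sign}(v_k)|v_k|^{p-1}$ be the norming functional of $v_k$, and put
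\[
Pa=\sum_kv_k^*(a)\,v_k,\qquad Qa=a-Pa .
\]
Given vectors $u_k$ in a Banach space, define
\begin{equation}\label{eq:norm}
\|a\|_\YY=\Big(\|Qa\|_p^p+\Big\|\sum_kv_k^*(a)\,u_k\Big\|^p\Big)^{1/p},\quad a\in c_{00}.
\end{equation}
Let $a^k$ be the restriction of $a$ to $B_k$, and let $a^{<k}$, $a^{>k}$ and $a^{\ge k}$ be the corresponding sums of restrictions. We say that $K\ge1$ is a \emph{splitting constant} if, for all $a$ and $k$,
\begin{equation}\label{eq:split}
K^{-1}\|a\|_\YY\le\big(\|a^{<k}\|_\YY^p+\|a^k\|_p^p+\|a^{>k}\|_\YY^p\big)^{1/p}\le K\|a\|_\YY .
\end{equation}
In this case \eqref{eq:norm} is a norm, and $\YY$ denotes the completion. A splitting constant exists whenever $(u_k)$ is a semi-normalized Schauder basic sequence. Indeed, the three restrictions commute with $Q$ and are then uniformly bounded, and $\|a^k\|_\YY$ is uniformly equivalent to $\|a^k\|_p$.

\begin{proposition}\label{prop:model}
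For every $0<\eta\le1$ there is a function $\psi$ with the following property. Suppose that the block system is $\psi$-lacunary and that $K$ is a splitting constant, and put $C=K^2(1+2K\eta)^2$. Then $(e_n)_{n=1}^\infty$ is a $C$-quasi-greedy Schauder basis of $\YY$ with basis constant at most $C$, and
\[
\varphi(m)\le Cm^{1/p},\qquad \varphi^*(m)\le Cm^{1/p'},\qquad \unc_m\le C\omega_m,\quad m\in\NN.
\]
\end{proposition}

\begin{proof}
Choose integers $0=M(0)<M(1)<\cdots$ with $M(s)\ge s(2^s/\eta)^p$ and $\omega_{M(s)}\ge s+1$ for $s\ge1$, and define $\psi(s)=2^{-s-1}\eta\,(1+M(s))^{-1/p}$. Put $M_k=M(s_k)$, $\eta_k=2^{-k}\eta$ and $L=1+2K\eta$. Since $s_k\ge k$,
\begin{equation}\label{eq:lac}
|B_k|\le\eta_k^pM_k,\qquad M_{k-1}\|v_k\|_\infty^p\le\eta_k^p,\quad k\in\NN.
\end{equation}
A partial-sum projection that ends in $B_k$ does not increase the middle term of \eqref{eq:split}. So $(e_n)$ is a Schauder basis with constant at most $K^2$. It is semi-normalized because \eqref{eq:split} also gives
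\begin{equation}\label{eq:one}
\|a^l\|_\YY\le K\|a^l\|_p,\qquad \|a^l\|_p\le K\|a\|_\YY,\quad l\in\NN.
\end{equation}
In particular, $\|u_l\|=\|v_l\|_\YY\le K$ and $|v_l^*(a)|\le K\|a\|_\YY$.

Call a finite set $A$ \emph{$k$-thin} if $|A\cap B_l|\le M_k$ for all $l>k$. For such $A$ and $l$, \eqref{eq:lac} yields $\|S_Av_l\|_p\le\eta_l$ and $\|S_Av_l^*\|_{p'}\le\eta_l^{p-1}\le\eta_l$. Let
\[
y=S_Aa^{>k}=S_AQa^{>k}+\sum_{l>k}v_l^*(a)\,S_Av_l .
\]
Since $|v_l^*(y)|\le\eta_l\|y\|_p$ for all $l$, we have $\|y\|_\YY\le L\|y\|_p$. The second expression for $y$ shows that $\|y\|_p\le\|a^{>k}\|_\YY+K\eta\|a\|_\YY$. Inserting these two estimates in \eqref{eq:split}, we obtain
\begin{align}
\|a^{<k}+S_Aa^{\ge k}\|_\YY&\le KL\big(\|a^{<k}\|_\YY^p+\|S_Aa^{\ge k}\|_p^p\big)^{1/p},\label{eq:A}\\
\big(\|a^{<k}\|_\YY^p+\|S_Aa^{\ge k}\|_p^p\big)^{1/p}&\le K(1+\eta)\|a\|_\YY .\label{eq:B}
\end{align}
By density, both inequalities hold for every $a\in\YY$.

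Let $A\ne\emptyset$ be a greedy set of $a$, where $\|a\|_\YY=1/K$, and let $t=\min_{n\in A}|a_n|$. If $t=0$ then $S_Aa=a$. Otherwise pick $k$ with $M_{k-1}<t^{-p}\le M_k$. Since $\|a^l\|_p\le1$ for all $l$, the set $A$ is $k$-thin. For $l<k$ we have $\|a^l-S_Aa^l\|_p\le t|B_l|^{1/p}\le\eta_l$. Hence, by \eqref{eq:one}, \eqref{eq:A} and \eqref{eq:B},
\[
\|S_Aa\|_\YY\le\|a^{<k}+S_Aa^{\ge k}\|_\YY+K\eta\le K^2\big(L(1+\eta)+\eta\big)\|a\|_\YY\le C\|a\|_\YY .
\]

Now let $|A|\le m$, and pick $k$ with $M_{k-1}<m\le M_k$. Then $A$ is $k$-thin, $k\le\omega_m$, and $|B_l|\le\eta_l^pm$ for $l<k$. We estimate the first $k-1$ blocks with \eqref{eq:one}. On the remaining ones we use \eqref{eq:B} and the special case $\|S_Aa^{\ge k}\|_\YY\le KL\|S_Aa^{\ge k}\|_p$ of \eqref{eq:A}. This gives, for all signs and all $a\in\YY$,
\begin{align*}
\|\Ind_{\varepsilon,A}\|_\YY&\le K\eta\,m^{1/p}+KL\,m^{1/p}\le Cm^{1/p},\\
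\sum_{n\in A}|a_n|&\le\sum_{l<k}|B_l|^{1/p'}\|a^l\|_p+m^{1/p'}\|S_Aa^{\ge k}\|_p\le Cm^{1/p'}\|a\|_\YY,\\
\|S_Aa\|_\YY&\le\big((k-1)K^2+K^2L(1+\eta)\big)\|a\|_\YY\le C\omega_m\|a\|_\YY .\qedhere
\end{align*}
\end{proof}

\section{Existence and nonexistence for $p\ne2$}\label{sect:p}\noindent
We begin with the obstruction. It comes from combining cotype with the compactness argument of Odell, Sar{\i}, Schlumprecht and Zheng \cite[Section 2]{OSSZ}. We use the following known fact.

\begin{lemma}[{see \cite[Theorem 4.13, Propositions 4.16 and 5.7]{AABW}}]\label{lem:tqg}
If a basis of a Banach space is quasi-greedy or bidemocratic, there is a constant $C$ such that $t\|\Ind_{\varepsilon,A}\|\le C\|g\|$ for all signs $\varepsilon$ whenever $A$ is finite and $|x_n^*(g)|\ge t>0$ for all $n\in A$.
\end{lemma}

\begin{theorem}\label{thm:no}
Let $1\le q\le p<\infty$ with $q<\min\{2,p'\}$, and let $f\in L_p\cap L_q$. Then no sequence of translates of $f$ is a quasi-greedy basis or a bidemocratic basis of $L_p$. In particular, for $1\le p<2$ there is no such basis of translates at all.
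\end{theorem}

\begin{proof}
Suppose that $x_n=\tau_{\lambda_n}f$ is such a basis. Since $L_p$ has cotype $r=\max\{2,p\}$, we have $|A|^{1/r}\lesssim\max_\varepsilon\|\Ind_{\varepsilon,A}\|$. By Lemma~\ref{lem:tqg}, the $m$th largest coefficient of $g$ is at most a constant times $m^{-1/r}\|g\|_p$. As $q'>r$, the map $g\mapsto(x_n^*(g))_n$ is bounded from $L_p$ into $\ell_{q'}$.

The functionals $x_n^*$ are bounded, so $\inf_{n\ne k}\|x_n-x_k\|_p>0$. By continuity of translation, $\inf_{n\ne k}|\lambda_n-\lambda_k|>0$. Thus the intervals $[0,1]-\lambda_n$ have bounded overlap, and $\sum_n\|x_n\|_{L_q[0,1]}^q<\infty$. By H\"older's inequality, $\sum_nx_n^*\otimes x_n|_{[0,1]}$ converges in norm to a compact operator from $L_p$ into $L_q[0,1]$. This operator agrees with the restriction map on each $x_n$, hence everywhere. But the Rademacher functions show that the restriction map is not compact.
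\end{proof}

For $p>2$ the perturbation $x_n+w_nh$ can be written directly into the generator, by placing a small copy of $h$ at $-\lambda_n$. This way of storing vectors was used in \cite{FOSZ} to build Schauder frames.

\begin{theorem}\label{thm:large}
Let $2<p<\infty$, and let $(\lambda_n)_{n=1}^\infty$ be integers whose differences $\lambda_i-\lambda_j$, $i\ne j$, are pairwise distinct; for instance, $\lambda_n=2^n$. There is $f\in L_p$ such that $(\tau_{\lambda_n}f)_{n=1}^\infty$ is a bidemocratic quasi-greedy Schauder basis of $L_p$ with $\unc_m\lesssim\omega_m$.
\end{theorem}

\begin{proof}
Let $\mathcal H$ consist of all integer translates of the $L_p$-normalized Haar system of $[0,1]$, the constant function included. It is an unconditional basis of $L_p$, and $L_p$ has cotype $p$. So there is $D=D(p)$ such that
\begin{equation}\label{eq:cotype}
\|c\|_p\le D\Big\|\sum_kc_kh_k\Big\|_p
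\end{equation}
whenever the $h_k$ are normalized and disjointly supported with respect to $\mathcal H$. Let $E\colon\ell_p\to L_p$ be the isometry that sends $e_n$ to the indicator of $[\lambda_n,\lambda_n+1]$. Integration over these intervals defines a left inverse $E'$ of $E$ of norm one.

List the members of $\mathcal H$ other than the functions $Ee_n$ as $h_1,h_3,h_5,\dots$ Let $\psi$ be given by Proposition~\ref{prop:model} for $\eta=1$. We choose the intervals $B_k$ recursively, and put
\[
v_k=|B_k|^{-1/p}\sum_{n\in B_k}e_n,\qquad h_{2k}=Ev_k,\qquad w_k=20D\,|B_k|^{-1/p'} .
\]
When $B_k$ is to be chosen, the compactly supported function $h_k$ is already known. Cutting it at the integers, we find $W_k<\infty$ with
\begin{equation}\label{eq:W}
\Big\|\sum_{j\in\ZZ}c_j\tau_jh_k\Big\|_p\le W_k\|c\|_p,\quad c\in\ell_p(\ZZ).
\end{equation}
Since $1/p<1/p'$, we can take $B_k$ so long that $\|v_k\|_\infty\le\psi(s_{k-1})$ and
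\begin{equation}\label{eq:small}
w_kW_k|B_k|^{1/p}\le2^{-k}/40 .
\end{equation}
The vectors $u_k=20Dh_k$ form a semi-normalized unconditional basic sequence, so Proposition~\ref{prop:model} applies to the resulting space $\YY$.

Define a bounded operator $J\colon\YY\to L_p$ by $Ja=EQa+\sum_kv_k^*(a)u_k$. The operator $EQE'$ has norm at most $2$, fixes $EQa$, and vanishes on every $h_k$. Therefore $\|a\|_\YY\le5\|Ja\|_p$. The range of $J$ contains $u_k=Jv_k$ and $EQe_n=JQe_n$. Since $EPe_n$ is a multiple of some $h_{2k}$, it contains all of $\mathcal H$. Thus $J$ is an onto isomorphism with $\|J^{-1}\|\le5$.

By \eqref{eq:W} and \eqref{eq:small}, the series
\[
f=\Ind_{[0,1]}+\sum_{k=1}^\infty w_k\sum_{j\in B_k}\tau_{-\lambda_j}h_k
\]
converges in $L_p$. For $a\in c_{00}$,
\[
Ta:=\sum_ia_i\tau_{\lambda_i}f=Ja+EPa+\sum_{k=1}^\infty w_k\sum_{j\in B_k}\sum_{i\ne j}a_i\,\tau_{\lambda_i-\lambda_j}h_k .
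\]
By \eqref{eq:cotype}, $\|Pa\|_p\le\|a\|_\YY/20$, whence $\|a\|_p\le2\|a\|_\YY$. The differences $\lambda_i-\lambda_j$ are distinct, so \eqref{eq:W} and \eqref{eq:small} bound the last series by $\|a\|_p/40$. Altogether $\|T-J\|\le1/10<1/\|J^{-1}\|$, and $T$ extends to an isomorphism from $\YY$ onto $L_p$.
\end{proof}

\section{Building quasi-greedy bases of translates in $L_2$}\label{sect:two}\noindent
Condition \eqref{eq:small} cannot be met when $p=2$. Besides, by Theorem~\ref{thm:no}, the generator we seek can belong to no space $L_q$ with $q<2$. Nevertheless, most functions work. Let $\mathbb S$ denote the unit sphere of $L_2$.

\begin{theorem}\label{thm:two}
Let $\delta>0$. For every $f$ in a comeager subset of $\mathbb S$ there are real numbers $(\lambda_n)_{n=1}^\infty$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $(\tau_{\lambda_n}f)_{n=1}^\infty$ is a Schauder basis of $L_2$ with basis constant at most $1+\delta$;
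\item it is $(1+\delta)$-quasi-greedy and $(1+\delta)$-bidemocratic;
\item $\unc_m\le(1+\delta)\,\omega_m$ for all $m\in\NN$;
\item $\|\sum_na_n\tau_{\lambda_n}f\|_2\le(1+\delta)\|a\|_2$ for all $a\in\ell_2$.
\end{enumerate}
\end{theorem}

The proof requires two lemmas and a finite-dimensional construction. The first lemma provides the Gram matrices of the vectors $u_k$. Producing conditional bases by weighting the Haar system goes back to Olevskii \cite{Ol72}. We write $|x|_G=\langle Gx,x\rangle^{1/2}$.

\begin{lemma}\label{lem:G}
Given $\theta,\alpha_0\in(0,1)$, there are $0<\alpha<\alpha_0$, $n\in\NN$ and a symmetric $n\times n$ matrix $G$ such that:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{G:a} $\alpha^2I\le G\le I$, and $(1,\dots,1)$ is an eigenvector with eigenvalue $\alpha^2$;
\item\label{G:b} $G_{kk}\ge1-\theta$ for all $k$, and $|\langle Gx,y\rangle|\le\theta|x|_G|y|_G$ whenever $x$ and $y$ are supported in disjoint intervals.
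\end{enumerate}
\end{lemma}

\begin{proof}
Let $1/2<\rho<1$ and $n=2^s$. For $0\le j\le s$, let $\Pi_j$ be the projection of $\RR^n$ that averages over the dyadic intervals of length $2^j$. Put $\Pi_{s+1}=0$, $\Delta_j=\Pi_j-\Pi_{j+1}$ and
\[
G=\sum_{j=0}^s\rho^j\Delta_j=I-\frac{1-\rho}{\rho}\sum_{j=1}^s\rho^j\,\Pi_j .
\]
Then \ref{G:a} holds with $\alpha^2=\rho^s$, and $G_{kk}\ge\rho$. Since $\|\Delta_ix\|_\infty\le2^{-i/2}\|\Delta_ix\|_2$,
\[
(2\rho)^{j/2}\|\Pi_jx\|_\infty\le\sum_{i=j}^s(2\rho)^{(j-i)/2}\rho^{i/2}\|\Delta_ix\|_2 .
\]
By Young's inequality, $\sum_j(2\rho)^j\|\Pi_jx\|_\infty^2\le C_\rho^2|x|_G^2$, where $C_\rho=(1-(2\rho)^{-1/2})^{-1}$. If $x$ and $y$ are supported in disjoint intervals, at most one dyadic interval of each length meets both supports. Hence
\[
|\langle Gx,y\rangle|\le\frac{1-\rho}{\rho}\sum_{j=1}^s(2\rho)^j\|\Pi_jx\|_\infty\|\Pi_jy\|_\infty\le\frac{1-\rho}{\rho}\,C_\rho^2\,|x|_G|y|_G .
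\]
Choose first $\rho$ close to $1$, and then $s$ large.
\end{proof}

The second lemma says that every positive semidefinite contraction with a very small diagonal is almost the Gram matrix of translates of a small function. It is essential that the bounds do not depend on the size of the matrix. The rounding of Gaussian variables used here is of the kind familiar from proofs of Grothendieck's inequality.

\begin{lemma}\label{lem:gram}
Let $0<\beta\le1$, and let $(\lambda_b)_{b\in B}$ be a finite family of rationally independent real numbers. Let $M$ be a real symmetric matrix indexed by $B$, with $0\le M\le I$ and $M_{bb}\le\beta^6/4$ for all $b$. Then there is $w\in L_2$ with $\|w\|_2=\beta$ such that
\[
\bigg|\,\Big\|\sum_{b\in B}a_b\tau_{\lambda_b}w\Big\|_2^2-\langle Ma,a\rangle\bigg|\le2\beta^2\|a\|_2^2,\quad a\in\RR^B.
\]
\end{lemma}

\begin{proof}
Let $(X_b)$ be a centered Gaussian vector with covariance $M/\beta^2$. Let $D$ be the diagonal matrix with entries $\exp(-M_{bb}/(2\beta^2))$, so that $\|I-D\|\le\beta^4/8$. The formula for the Gaussian characteristic function gives
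\[
M':=\beta^2\big(\EE\sin X_b\sin X_c\big)_{b,c}=D(M+Z)D,
\]
where $Z_{bc}=\beta^2\sinh(M_{bc}/\beta^2)-M_{bc}$. Since $|M_{bc}|\le\beta^6/4$, we have $|Z_{bc}|\le\beta^{-4}|M_{bc}|^3\le\beta^2M_{bc}^2/4$. As $\sum_cM_{bc}^2\le1$, the absolute row sums of the symmetric matrix $Z$ are at most $\beta^2/4$. Hence $\|Z\|\le\beta^2/4$ and $\|M'-M\|\le\beta^2/2$.

Conditionally on $(X_b)$, choose independent signs $Y_b$ with means $\sin X_b$. The matrix $M''=\beta^2(\EE\,Y_bY_c)_{b,c}$ differs from $M'$ only on the diagonal, and there by at most $\beta^2$. Thus $\|M''-M\|\le3\beta^2/2$.

Fix $\varepsilon\in\{\pm1\}^B$. By Kronecker's theorem there is $t>0$ such that $e^{it\lambda_b}$ is as close as we wish to $\varepsilon_b$ for all $b$. Let $w_\varepsilon$ be the normalization in $L_2$ of $\cos(tx)\Ind_{[0,L]}(x)$. As $L\to\infty$,
\[
\langle\tau_{\lambda_b}w_\varepsilon,\tau_{\lambda_c}w_\varepsilon\rangle\to\cos\big(t(\lambda_b-\lambda_c)\big),
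\]
so these inner products can be made arbitrarily close to $\varepsilon_b\varepsilon_c$. Shift the functions $w_\varepsilon$ so far apart that $\tau_{\lambda_b}w_\varepsilon$ and $\tau_{\lambda_c}w_{\varepsilon'}$ have disjoint supports whenever $\varepsilon\ne\varepsilon'$. Then $w=\beta\sum_\varepsilon\mathbb P(Y=\varepsilon)^{1/2}w_\varepsilon$ has norm $\beta$, and the Gram matrix of $(\tau_{\lambda_b}w)_{b\in B}$ is as close as we wish to $M''$.
\end{proof}

We come to the heart of the construction. A small change of the generator will produce a batch of translates of the approximate form $x_b+w_bh$, with $x_b\perp h$ and $(w_b)_b=\kappa(v_1+\dots+v_n)$. These weights live on $n$ widely separated scales. Their $\ell_2$-norm is the small number $\alpha$ of Lemma~\ref{lem:G}, but they define a functional of norm one on the model space. To create them we use a product of cut-offs in independent variables, together with an average of mean-zero functions that are constant off a short arc. This device appears in the localization lemma of Lev and Tselishchev \cite[Section 3]{LT}, which builds on work of Olevskii. Lemma~\ref{lem:gram} then corrects the Gram matrix of the batch.

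\begin{proposition}\label{prop:step}
Let $\theta,\delta\in(0,1)$, $\psi\colon\NN\cup\{0\}\to(0,1)$ and $g,h\in\mathbb S$. Let $F$ be a finite-dimensional subspace of $L_2$ orthogonal to $h$. Then there are an $n\times n$ matrix $G$ as in Lemma~\ref{lem:G} for this $\theta$, a $\psi$-lacunary block system $(B_k,v_k)_{k=1}^n$ in $\ell_2$, real numbers $(\lambda_b)_{b\in B}$, where $B=\bigcup_kB_k$, and $f\in\mathbb S$ with the following properties. For $a\in\RR^B$ put
\[
c(a)=(\langle a,v_k\rangle)_{k=1}^n,\qquad |a|^2=\|Qa\|_2^2+|c(a)|_G^2,\qquad Ta=\sum_{b\in B}a_b\tau_{\lambda_b}f.
\]
Then:
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{s:1} $\|f-g\|_2<\delta$;
\item\label{s:2} $\big|\|Ta\|_2^2-1\big|<\delta$ whenever $|a|=1$;
\item\label{s:3} $|\langle Ta,y\rangle|<\delta$ whenever $|a|=1$, $y\in F$ and $\|y\|_2\le1$;
\item\label{s:4} $\|Ta^\circ-h\|_2^2<\delta$ for some $a^\circ\in\RR^B$.
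\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat small $\delta$, and to obtain the four estimates with $O(\delta)$ in place of $\delta$. All the constants implicit in $O(\cdot)$ will be absolute.

\smallskip\noindent\emph{Step 1: the block system.}
We may assume that $g$ has compact support. Then $\widehat g\ne0$ almost everywhere, so the translates of $g$ span a dense subspace of $L_2$. Pick
\[
h'=\sum_{i=1}^rd_i\,\tau_{\sigma_i}g\quad\text{with}\quad\|h-h'\|_2<\delta .
\]
Use Lemma~\ref{lem:G} to choose $n$, $\alpha$ and $G$ with $\alpha\sqrt r\,\|d\|_2\le\delta$. Put $\kappa=\alpha/\sqrt n$ and $\beta=\alpha\delta$.

For $k=1,\dots,n$ in turn, choose an integer $N_k\ge\max\{28\beta^{-6},\psi(s_{k-1})^{-2}\}$ and set $\gamma_k=\kappa^2\|d\|_2^2/N_k\le1/N_k$. On the unit circle $\TT$, with its normalized measure $dz$, let $U_k$ be the arc centered at $1$ of measure $\gamma_k/(1+\gamma_k)$. Let $\phi_k$ equal $-\gamma_k^{-1/2}$ on $U_k$ and $\gamma_k^{1/2}$ elsewhere. This function has mean zero, norm one in $L_2(\TT)$, and real Fourier coefficients. Moreover,
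\[
d\nu_k=(1+\gamma_k^{1/2}\phi_k)\,dz=(1+\gamma_k)\Ind_{\TT\setminus U_k}\,dz
\]
is a probability measure. Choose a trigonometric polynomial $q_k$ with mean zero, norm one and real coefficients such that $\|q_k-\phi_k\|_2\le\beta$. Let $I_k\subseteq\ZZ\setminus\{0\}$ be its spectrum.

Put $J_k=\{k\}\times\{1,\dots,r\}\times\{1,\dots,N_k\}$. For $j=(k,i,l)\in J_k$ write $\sigma_j=\sigma_i$, $\gamma_j=\gamma_k$, $\phi_j=\phi_k$, $\nu_j=\nu_k$ and
\[
\pi_j=\frac{d_i}{\|d\|_2\sqrt{N_k}},\qquad\text{so that}\quad\sum_{j\in J_k}\pi_j^2=1 .
\]
Identify $B_k=J_k\times I_k$, in any order, with the next interval of integers, and define $v_k(j,x)=\pi_j\widehat{q_k}(x)$. This is a unit vector with $\|v_k\|_\infty\le N_k^{-1/2}\le\psi(s_{k-1})$.

Let $J=\bigcup_kJ_k$. For later use we record that
\begin{equation}\label{eq:cost}
\sum_{j\in J}\gamma_j=nr\kappa^2\|d\|_2^2\le\delta^2,\qquad\text{and}\qquad\alpha\|a\|_2\le|a|,\quad a\in\RR^B.
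\end{equation}
Define $\xi(a)=\kappa\sum_k\langle a,v_k\rangle$. By Lemma~\ref{lem:G}\,\ref{G:a},
\begin{equation}\label{eq:xi}
0\le|c(a)|_G^2-\xi(a)^2\le\|Pa\|_2^2,
\end{equation}
and $a^\circ=(n\kappa)^{-1}\sum_kv_k$ satisfies $\xi(a^\circ)=|a^\circ|=1$.

\smallskip\noindent\emph{Step 2: the perturbation in an auxiliary space.}
Let $\mathbb H$ be the real Hilbert space of series $\sum_{x\in\ZZ^J}z^x\otimes y_x$, with $y_x\in L_2$ and $\sum_x\|y_x\|_2^2<\infty$. We regard its elements as square-integrable functions on $\TT^J\times\RR$. The function
\[
\chi(z)=\prod_{j\in J}\big(1+\gamma_j^{1/2}\phi_j(z_j)\big)^{1/2},\quad z\in\TT^J,
\]
has real Fourier coefficients, and $\chi^2dz$ is the product of the measures $\nu_j$. By \eqref{eq:cost}, $\int\chi\,dz=\prod_j(1+\gamma_j)^{-1/2}\ge1-\delta^2/2$. Hence
\begin{equation}\label{eq:chi}
\|\chi\|_2=1,\qquad\|\chi-1\|_2\le\delta .
\end{equation}
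For $a\in\RR^B$ and $j\in J_k$, let $a_j(z)=\sum_{x\in I_k}a(j,x)z^x$. Since $a_j$ has mean zero,
\[
\mu_j(a):=\int a_j\,d\nu_j=\gamma_j^{1/2}\langle a_j,\phi_j\rangle\in\RR .
\]
Define $\Theta a=\sum_j\chi\,a_j(z_j)\otimes\tau_{\sigma_j}g\in\mathbb H$. Then $\Theta a=\chi\otimes\Lambda a+Ra$, where
\[
\Lambda a=\sum_{j\in J}\mu_j(a)\,\tau_{\sigma_j}g,\qquad
Ra=\sum_{j\in J}\chi\,\big(a_j(z_j)-\mu_j(a)\big)\otimes\tau_{\sigma_j}g .
\]
The variables $z_j$ are independent with respect to $\chi^2dz$. Therefore $Ra$ is orthogonal to $\chi\otimes L_2$, and
\begin{equation}\label{eq:var}
\|Ra\|^2=\sum_{j\in J}\int|a_j-\mu_j(a)|^2\,d\nu_j\le(1+\gamma)\|a\|_2^2,
\end{equation}
where $\gamma=\max_kN_k^{-1}\le\beta^6/28$.

Suppose that $|a|=1$. The Cauchy--Schwarz inequality and \eqref{eq:cost} give $\|\Lambda Qa\|_2\le\delta\|Qa\|_2\le\delta$. Next,
\[
\Lambda v_k=\gamma_k^{1/2}\langle q_k,\phi_k\rangle\sum_{j\in J_k}\pi_j\tau_{\sigma_j}g=\kappa\,\langle q_k,\phi_k\rangle\,h' ,
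\]
so $\|\Lambda Pa-\xi(a)h'\|_2\le\kappa\beta\|c(a)\|_1\le\alpha\beta\|a\|_2\le\delta$. Finally, $\phi_k$ is constant $\nu_k$-almost everywhere, so the variance of $q_k$ with respect to $\nu_k$ is at most $\int|q_k-\phi_k|^2d\nu_k\le2\beta^2$. By \eqref{eq:var}, $\|RPa\|^2\le2\beta^2\|a\|_2^2\le2\delta^2$. Since $|\xi(a)|\le1$, we conclude that
\[
\|\Theta a-\xi(a)\,\chi\otimes h-RQa\|=O(\delta).
\]
Using the orthogonality above and \eqref{eq:chi}, we obtain, for $|a|=1$ and $\|y\|_2\le1$,
\begin{align}
\|\Theta a\|^2&=\xi(a)^2+\|RQa\|^2+O(\delta),\label{eq:Th1}\\
\langle\Theta a,1\otimes y\rangle&=\xi(a)\langle h,y\rangle+O(\delta).\label{eq:Th2}
\end{align}

\smallskip\noindent\emph{Step 3: the missing part of the Gram matrix.}
Let $V=I-(1+\gamma)^{-1}R^*R$. By \eqref{eq:var}, $0\le V\le I$. If $b=(j,x)$, then $\|Re_b\|^2=1-\mu_j(e_b)^2\ge1-\gamma$, so $V_{bb}\le2\gamma$. Define a symmetric matrix $M$ by
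\[
\langle Ma,a\rangle=\langle VQa,Qa\rangle+|c(a)|_G^2-\xi(a)^2 .
\]
By \eqref{eq:xi}, $0\le M\le I$. Since $\|Pe_b\|_2^2\le\max_k\|v_k\|_\infty^2\le\gamma$,
\[
M_{bb}\le2V_{bb}+3\|Pe_b\|_2^2\le7\gamma\le\beta^6/4 .
\]
Thus $M$ satisfies the hypotheses of Lemma~\ref{lem:gram}. By \eqref{eq:Th1}, and because $\gamma\le\delta$,
\begin{equation}\label{eq:sum}
\|\Theta a\|^2+\langle Ma,a\rangle=1+O(\delta),\quad|a|=1 .
\end{equation}

\smallskip\noindent\emph{Step 4: return to the real line.}
Fix $\zeta\in\RR^J$ with rationally independent coordinates. For $t>0$, define a linear map $\iota_t$ from the finite series in $\mathbb H$ into $L_2$ by
\[
\iota_t(z^x\otimes y)=\tau_{t\,x\cdot\zeta}\,y,\quad x\in\ZZ^J,\ y\in L_2 .
\]
Since $\tau_\lambda\to0$ in the weak operator topology as $|\lambda|\to\infty$, the map $\iota_t$ preserves any given inner product in the limit $t\to\infty$. Let $\chi'$ be a trigonometric polynomial with real coefficients, and put
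\[
f_1=\iota_t(\chi'\otimes g),\qquad\lambda_{(j,x)}=\sigma_j+tx\zeta_j,\qquad T_1a=\sum_{b\in B}a_b\tau_{\lambda_b}f_1 .
\]
Then $\tau_{\lambda_{(j,x)}}f_1=\iota_t(\chi'z_j^x\otimes\tau_{\sigma_j}g)$, and $\iota_t(1\otimes y)=y$. Recall that $B$ is finite and that $F_1=F+\RR h$ is finite-dimensional. Taking first $\chi'$ close to $\chi$ in $L_2(\TT^J)$, and then $t$ large, we achieve $\|f_1-g\|_2<2\delta$ and
\[
\big|\|T_1a\|_2^2-\|\Theta a\|^2\big|<\delta,\qquad
\big|\langle T_1a,y\rangle-\langle\Theta a,1\otimes y\rangle\big|<\delta
\]
for all $|a|=1$ and all $y$ in the unit ball of $F_1$. Keeping $f_1$ fixed, move the points $\lambda_b$ slightly, so that they become rationally independent and these inequalities persist.

Let $w$ be given by Lemma~\ref{lem:gram} for $M$ and $(\lambda_b)$, and let $f=f_1+\tau_{t'}w$. Then $\|f-g\|_2<3\delta$. As $t'\to\infty$, the vectors $\tau_{\lambda_b+t'}w$ become asymptotically orthogonal to $F_1$ and to the range of $T_1$. For $|a|=1$, the error in Lemma~\ref{lem:gram} is at most $2\beta^2\|a\|_2^2\le2\delta^2$. Hence, for large $t'$, \eqref{eq:sum} and \eqref{eq:Th2} give
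\[
\|Ta\|_2^2=1+O(\delta),\qquad\langle Ta,y\rangle=\xi(a)\langle h,y\rangle+O(\delta)
\]
for the same $a$ and $y$ as before. As $\|f\|_2=1+O(\delta)$, these estimates survive the normalization of $f$. They prove \ref{s:1}, \ref{s:2} and \ref{s:3}. Taking $a=a^\circ$ and $y=h$ we get $\|Ta^\circ-h\|_2^2=O(\delta)$, which is \ref{s:4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We use the Banach--Mazur game, in which two players alternately choose the terms of a decreasing sequence of nonempty open subsets of $\mathbb S$. If the second player can force the intersection to lie in a given set, then that set is comeager \cite[Theorem 8.33]{Ke}. Fix $0<\theta<1/3$, and let $\psi$ be given by Proposition~\ref{prop:model} for $p=2$ and $\eta=\theta$. Let $(y_i)_{i=1}^\infty$ be dense in $\mathbb S$.

Suppose that the first $i-1$ rounds have produced numbers $\lambda_1,\dots,\lambda_s$, a block system on $\{1,\dots,s\}$ and a Euclidean norm $\|\cdot\|_\YY$ on $\RR^s$. Initially $s=0$. The first player now offers an open set $O_i$. Pick $g_i\in O_i$, and let $F_i$ be the span of $\tau_{\lambda_n}g_i$, $n\le s$. Write
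\[
y_i=\sum_{n\le s}d_n\tau_{\lambda_n}g_i+t_ih_i,\qquad h_i\in\mathbb S\cap F_i^\perp,\quad|t_i|\le1 .
\]
Choose $L_i\ge\max\{1,\|d\|_1\}$ such that $\|a\|_1\le L_i\|a\|_\YY$ on $\RR^s$. Then choose $0<\delta_i\le2^{-i}\theta/(7L_i)$ so small that the ball of $\mathbb S$ with center $g_i$ and radius $\delta_i$ lies in $O_i$.

Apply Proposition~\ref{prop:step} to $\theta$, $\delta_i$, $\psi(s+\cdot)$, $g_i$, $h_i$ and $F_i$. Append the new translations and blocks to the old ones, shifting their indices by $s$. Extend $\|\cdot\|_\YY$ by taking the orthogonal sum with the new norm $|\cdot|$, and call the new summand $\YY_i$. The second player answers with the set of all $f\in\mathbb S$ that satisfy \ref{s:1}--\ref{s:4} for these data. This set is nonempty and contained in $O_i$. It is open because $\YY_i$ and $F_i$ are finite-dimensional.

A complete play produces a $\psi$-lacunary block system and a Hilbert norm of the form \eqref{eq:norm}. The Gram matrix of $(u_k)$ is the direct sum of the matrices $G$ from the different rounds. By Lemma~\ref{lem:G}, we have $\|a\|_\YY\le\|a\|_2$ and $\|a^k\|_\YY^2\ge(1-\theta)\|a^k\|_2^2$. By the same lemma, the inner product in $\YY$ of any two of $a^{<k}$, $a^k$, $a^{>k}$ is at most $\theta$ times the product of their norms in absolute value. Hence $K=(1-3\theta)^{-1/2}$ is a splitting constant.

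Let $f$ belong to all the sets of the play, and put $Ta=\sum_na_n\tau_{\lambda_n}f$ for $a\in c_{00}$. Take unit vectors $a\in\YY_i$ and $a'\in\YY_1\oplus\dots\oplus\YY_{i-1}$. The function $y=\sum_na'_n\tau_{\lambda_n}g_i\in F_i$ satisfies $\|y\|_2\le L_i$ and, by \ref{s:1}, $\|Ta'-y\|_2\le L_i\delta_i$. So \ref{s:2} and \ref{s:3} yield
\[
\big|\|Ta\|_2^2-1\big|\le\delta_i,\qquad|\langle Ta,Ta'\rangle|\le3L_i\delta_i .
\]
Adding the components of a vector one round at a time, we get
\begin{equation}\label{eq:iso}
\big|\|Ta\|_2^2-\|a\|_\YY^2\big|\le\sum_{i=1}^\infty7L_i\delta_i\,\|a\|_\YY^2\le\theta\|a\|_\YY^2,\quad a\in c_{00}.
\end{equation}
Thus $T$ extends to an isomorphic embedding of $\YY$ into $L_2$. By \ref{s:1} and \ref{s:4}, the distance from $y_i$ to the range of $T$ is at most $L_i\delta_i+\delta_i^{1/2}$, which tends to zero. Every tail of $(y_i)$ is dense in $\mathbb S$, so $T$ is onto.

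The constant $C$ of Proposition~\ref{prop:model} tends to $1$ as $\theta\to0$. In view of \eqref{eq:iso} and of $\|a\|_\YY\le\|a\|_2$, all the assertions hold once $\theta$ is small enough.
\end{proof}

Comeager subsets of $\mathbb S$ are nonempty, so Theorems~\ref{thm:no}, \ref{thm:large} and \ref{thm:two} give the characterization announced in the Introduction.

\begin{corollary}\label{cor:main}
For $1\le p<\infty$, the following are equivalent:
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $L_p(\RR)$ has a quasi-greedy basis of translates;
\item $L_p(\RR)$ has a bidemocratic basis of translates;
\item $L_p(\RR)$ has a bidemocratic almost greedy Schauder basis of translates with $\unc_m\lesssim\omega_m$;
\item $p\ge2$.
\end{enumerate}
\end{corollary}

\begin{remark}
For an almost greedy Schauder basis, the error of the $m$th greedy approximation is at most a constant times $\unc_m$ times the error of best $m$-term approximation \cite[Theorem 1.1]{GHO}. So thresholding with respect to our bases is optimal up to the arbitrarily slowly growing factor $\omega_m$. No basis of translates achieves a bounded factor, since it would then be unconditional \cite{KT}.
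\end{remark}

\begin{remark}
Corollary~\ref{cor:main} also holds for complex scalars. Indeed, the proofs of Proposition~\ref{prop:model} and Theorem~\ref{thm:no} do not depend on the field, and the isomorphisms $T$ extend to the complexifications. Taking Fourier transforms in Theorem~\ref{thm:two}, we obtain an almost everywhere positive integrable weight $W=|\widehat f\,|^2$ for which $L_2(\RR,W)$ has a conditional almost greedy Schauder basis of exponentials.
\end{remark}

\end{document}
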